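\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{fact}{Fact}

\begin{document}
\title{Simpler deterministic algorithms for skewed matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2012 Kutzkov gave two deterministic streaming algorithms for finding the
heavy entries of a product of $n$-by-$n$ matrices. We give short proofs of both
of his main theorems.

For nonnegative matrices, one pass in time $O(n^2+nb)$ and space $O(n+b)$
approximates every entry within $1/(b-k)$ times the total weight outside the
$k$ heaviest entries. The proof consists of one telescoping sum and one
four-to-one map. It also removes the cost of sorting from the original bound.

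For arbitrary real matrices, two passes recover $b$ dominant entries exactly.
An elementary argument gives time $O(n^2\log n+nb^2\log^3 n)$. A separate step,
using known explicit expanders, lowers the first term to $O(n^2)$. This is the
term in Kutzkov's theorem, although his algorithm as printed does not attain it.
\end{abstract}

\section{Introduction}

A matrix product is a sum of outer products, so its heavy entries are the
frequent items of a stream. Written out, this stream has $n^3$ updates. The
difficulty is to process an outer product without visiting all its entries.

\paragraph{Skewed matrix products.}
Pagh~\cite{pagh} did this with a randomized sketch. Kutzkov~\cite{kutzkov} then
gave two deterministic algorithms. His Theorem~1 approximates the product of
nonnegative matrices in one pass, by means of the {\sc Frequent}
algorithm~\cite{mg}. His Theorem~2 allows arbitrary signs and uses group
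testing to recover the $b$ heaviest entries, provided that each of them
outweighs all remaining entries together.

\paragraph{Our contribution.}
\begin{itemize}
\item We prove Theorem~1 of~\cite{kutzkov} with the same error and space bounds
and with $n^2$ in place of the term $n\cdot\mathrm{Sort}(n)$ in the running
time. Here $\mathrm{Sort}(n)$ is the time needed to sort $n$ reals in linear
space. The only outside result we use is linear-time selection from a list.
\item We prove Theorem~2 of~\cite{kutzkov} with its stated bounds. A single
elementary lemma gives the theorem up to a factor $\log n$ in the $n^2$ term.
We remove this factor using lossless expanders. That last step has no
counterpart in~\cite{kutzkov}, where the corresponding cost is not counted;
see Section~\ref{sec:compare}.
\end{itemize}

\section{Preliminaries}

\subsection{Definitions}

We keep the notation of~\cite{kutzkov}. Let $[n]=\{0,\dots,n-1\}$ and $C=AB$.
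An \emph{entry} is a position $e=(i,j)$, and $C_e$ is its \emph{weight} in $C$.
For $p\ge1$ let $\|C\|_{Ep}=(\sum_e|C_e|^p)^{1/p}$. The \emph{residual norm}
$\|C\|_{E^k1}$ is the sum of all but the $k$ largest of the numbers $|C_e|$.
The $b$th largest weight of a matrix is counted with multiplicity, zeros
included. Inequalities between matrices, and operations combining a matrix with
a scalar, are entrywise. Logarithms are to base $2$.

\subsection{The column row method}

Let $u_t$ be the $t$th column of $A$ and $v_t$ the $t$th row of $B$, so that
$C=\sum_{t=1}^n u_tv_t$. A \emph{pass} reads the pairs $(u_t,v_t)$ in order.
Adding up the outer products directly takes one pass, time $O(n^3)$ and space
$O(n^2)$. A memory cell holds a real or an $O(\log n)$-bit integer, and
arithmetic and comparisons take constant time. The $b$th largest number in a
list can be selected deterministically in linear time~\cite{bfprt}.

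\section{An algorithm for nonnegative matrix products}

In this section $A$ and $B$ are nonnegative and $b$ is an integer with
$1\le b\le n^2/4$.

\subsection{Intuition and key lemma}

We keep a summary matrix with fewer than $b$ nonzero entries. In each round we
add a whole outer product, subtract the $b$th largest weight from every entry,
and drop what is no longer positive. That is, $S_0=0$ and
\begin{equation}\label{eq:rule}
X_t=S_{t-1}+u_tv_t,\qquad
\delta_t=\text{the $b$th largest weight of }X_t,\qquad
S_t=\max(X_t-\delta_t,0).
\end{equation}

\begin{lemma}\label{lem:key}
The error $E=C-S_n$ satisfies $0\le E\le C$, and $E\le\|C\|_{E^k1}/(b-k)$ for
every integer $0\le k<b$.
\end{lemma}
\begin{proof}
Round $t$ discards $X_t-S_t=\min(X_t,\delta_t)$. Summing over $t$ gives
\[
E=\sum_t\min(X_t,\delta_t).
\]
Hence $0\le E\le\sum_t\delta_t$, and $E\le C$ because $S_n\ge0$. Let $H$ be the
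$k$ heaviest entries of $C$. The $t$th summand equals $\delta_t$ on at least
$b$ entries, and at least $b-k$ of them lie outside $H$. Therefore
$(b-k)\sum_t\delta_t\le\sum_{e\notin H}E_e\le\|C\|_{E^k1}$.
\end{proof}

\subsection{The algorithm}

To carry out~\eqref{eq:rule} quickly we round the two vectors. Rank the
coordinates of a nonnegative vector $u$ from $1$ to $n$ by decreasing value,
with ties broken arbitrarily. Split the ranks into the \emph{layers}
\[
\{1\},\quad\{2,3\},\quad\{4,\dots,7\},\quad\dots,
\]
the last of which may be incomplete. Let $\bar u$ be obtained by raising each
coordinate to the maximum of its layer. Then $\bar u\bar v$ consists of only
$O(\log^2n)$ constant blocks, one for each pair of layers.

\begin{lemma}\label{lem:round}
Let $\tau$ be the $4b$th largest weight of $\bar u\bar v$, and let
$L=\{(i,j):\bar u_i\bar v_j>\tau\}$. Then $|L|<4b$, all weights of $uv$ outside
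$L$ are at most $\tau$, and at least $b$ weights of $uv$ are at least $\tau$.
\end{lemma}
\begin{proof}
The first two claims follow from the choice of $\tau$ and from
$uv\le\bar u\bar v$. For the third, index both vectors by rank. If
$2^s\le i<2^{s+1}$ then $\lceil i/2\rceil\le2^s$, so
$u_{\lceil i/2\rceil}\ge u_{2^s}=\bar u_i$, and likewise for $v$. Thus the map
\[
(i,j)\longmapsto(\lceil i/2\rceil,\lceil j/2\rceil)
\]
sends each entry of weight at least $\tau$ in $\bar u\bar v$ to an entry of
weight at least $\tau$ in $uv$. There are at least $4b$ entries of the first
kind, and the map is at most four-to-one.
\end{proof}

\begin{figure}[ht]
\textbf{function} {\sc Summarize}$(A,B,b)$
\begin{algorithmic}[1]
\STATE $S:=0$
\FOR{$t=1,\dots,n$}
\STATE compute $\tau$ and $L$ of Lemma~\ref{lem:round} for $u_t$ and $v_t$
\STATE compute $X:=S+u_tv_t$ on the set $K:=L\cup\{e:S_e>0\}$
\STATE $\delta:=$ the $b$th largest among the numbers $X_e$, $e\in K$, together
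with $b$ copies of $\tau$
\STATE $S:=\max(X-\delta,0)$ on $K$, and $0$ elsewhere
\ENDFOR
\RETURN $S$
\end{algorithmic}
\caption{The algorithm. The matrix $S$ is stored as a list of its nonzero
entries and their weights.}\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:alg}
{\sc Summarize} (Figure~\ref{fig:alg}) returns $S_n$ in one pass, time
$O(n^2+nb)$ and space $O(n+b)$.
\end{lemma}
\begin{proof}
\emph{Correctness.} Suppose that round $t$ starts with $S=S_{t-1}$. By
Lemma~\ref{lem:round}, $X_t$ is at most $\tau$ outside $K$ and has at least $b$
weights that are at least $\tau$. So the weights of $X_t$ and the list in
line~5 have the same members above $\tau$, and both have at least $b$ members
that are at least $\tau$. Hence $\delta=\delta_t\ge\tau$. It follows that $S_t$
vanishes outside $K$, and line~6 computes $S_t$. It has fewer than $b$ nonzero
entries.

\emph{Running time.} To find the layers, split off the last one by selection
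and repeat on the rest. The sizes decrease geometrically, so this costs $O(n)$.
Sort the $O(\log^2n)$ blocks of $\bar u\bar v$ by decreasing weight and add up
their sizes until $4b$ is reached. This gives $\tau$, and $L$ is the union of
the blocks heavier than $\tau$. Counting sort by column and then by row index
matches the entries of $L$ with those of $S$. Line~5 is one selection among
fewer than $6b$ numbers. Thus a round takes time and space $O(n+b)$.
\end{proof}

\subsection{Analysis of the approximation guarantee}

\begin{theorem}\label{thm:one}
Let $A,B$ be nonnegative real $n\times n$ matrices, let $k\ge1$ be an integer
and let $0<\varepsilon<1$. In one pass, time $O(n^2+nk/\varepsilon)$ and space
$O(n+k/\varepsilon)$, a deterministic algorithm computes a matrix $\widehat C$
such that, for $C=AB$ and every $p\ge1$,
\[
\|C-\widehat C\|_{Ep}\le
(1+\varepsilon)^{1/p}(\varepsilon/k)^{1-1/p}\,\|C\|_{E^k1}.
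\]
\end{theorem}
\begin{proof}
Let $b=k+\lceil k/\varepsilon\rceil$. If $4b>n^2$, computing $C$ exactly meets
the bounds. Otherwise return $\widehat C=S_n$ by Lemma~\ref{lem:alg}, and write
$T=\|C\|_{E^k1}$. By Lemma~\ref{lem:key} every error $E_e$ is at most
$\varepsilon T/k$. The errors on the $k$ heaviest entries therefore sum to at
most $\varepsilon T$, and the others sum to at most $T$ because $E\le C$. Hence
\[
\sum_eE_e^p\le(\varepsilon T/k)^{p-1}\sum_eE_e
\le(1+\varepsilon)(\varepsilon/k)^{p-1}T^p.\qedhere
\]
\end{proof}

Lemma~\ref{lem:key} also contains the guarantees for individual entries
in~\cite[Lemmas~6--8]{kutzkov}. In particular, $k=0$ gives the additive error
$\|C\|_{E1}/b$.

\subsection{Comparison to previous work}

The algorithm in~\cite{kutzkov} sorts both vectors and calls the
Frederickson--Johnson algorithm for selection in $X+Y$~\cite{fj}. It then
traces the boundary of the selected region, orders the selected entries by
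nested merges, and decrements twice. Its residual bound comes from an iterative
argument of Berinde et al.~\cite{berinde}. Our proof needs none of these steps.

Several of our ingredients are known. Adding and then subtracting an order
statistic is how Agarwal et al.~\cite{agarwal} merge summaries.
Lemma~\ref{lem:key} is a weighted form of the short proof of the residual bound
in Ghashami and Phillips~\cite{gp}, and the computation in
Theorem~\ref{thm:one} is from~\cite{berinde}. Selection of the top $b$ elements
of an unsorted $X+Y$ in time $O(n+b)$ is also known, so the improved running
time could be obtained from existing results. Kaplan et al.~\cite{kaplan} use
soft heaps for this. The closest work is by Serang~\cite{serang}, who uses the
same layers and blocks. He scans both the minima and the maxima of the blocks
and charges partly covered blocks to their diagonal predecessors, in an
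analysis of seven lemmas. Our simplification is to keep one value per block and
to cut the rounded matrix at rank $4b$. The four-to-one map of
Lemma~\ref{lem:round} then replaces that analysis.

\section{An algorithm for arbitrary real-valued matrices}

We may assume that $n$ is large and, after padding with zeros, a power of two.
We may also assume $1\le b<n$, since otherwise computing $C$ directly meets the
bounds of Theorem~\ref{thm:two}. Let $q$ be the least power of two with
$q\ge4b\log n$. A map \emph{isolates} an element in a set if no other element
of the set has the same image.

\subsection{Group testing with the Walsh--Hadamard transform}

For a power of two $m$, identify $[m]$ with $\mathbb F_2^{\log m}$. The
Walsh--Hadamard transform of $u\in\mathbb R^m$ is
$\widetilde u(\alpha)=\sum_i(-1)^{\alpha\cdot i}u_i$. Recursion on one bit
computes it in time $O(m\log m)$ and space $O(m)$. We transform an $m\times m$
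matrix by viewing it as a vector indexed by $\mathbb F_2^{2\log m}$.

\begin{lemma}\label{lem:list}
Let $G=\sum_{t=1}^nu_tv_t$ be a real $m\times m$ matrix, where $2\le m\le n$ is
a power of two. In one pass, time $O(n(m\log m+b^2\log^3n))$ and space
$O(m+b^2\log^3n)$, we can deterministically compute a list of at most $2q$
entries with the following property. For every set $H$ of at most $b$ entries,
the list contains each $e\in H$ with $|G_e|>\sum_{e'\notin H}|G_{e'}|$.
\end{lemma}
\begin{proof}
Write an entry as a string $e\in\mathbb F_2^d$, where $d=2\log m$. For
$x\in\mathbb F_q$ let $h_x(e)=\sum_{s<d}e_sx^s$. Identifying $\mathbb F_q$ with
$\mathbb F_2^{\log q}$, we have $h_x(e)=M_xe$ for a binary matrix $M_x$. The
\emph{group} $(x,y)$ consists of the entries with $h_x(e)=y$. Let $w$ range
over $0$ and the unit vectors $w_0,\dots,w_{d-1}$. By orthogonality of
characters, the signed group sums satisfy
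\begin{equation}\label{eq:sums}
\sigma_w(x,y):=\sum_{e:\,h_x(e)=y}(-1)^{w\cdot e}G_e
=\frac1q\sum_{z\in\mathbb F_2^{\log q}}(-1)^{z\cdot y}\,
\widetilde G(M_x^{\mathsf T}z+w).
\end{equation}
These sums involve at most $q^2(d+1)=O(b^2\log^3n)$ values of $\widetilde G$,
whose arguments we tabulate in advance. Since
$\widetilde G(\alpha,\beta)=\sum_t\widetilde u_t(\alpha)\widetilde v_t(\beta)$,
a round of the pass costs two transforms of length $m$ and constant time per
value. After the pass we evaluate~\eqref{eq:sums} by one transform of length
$q$ for each pair $(x,w)$.

Each group now votes for the entry whose $s$th bit is $1$ exactly when
$\sigma_0(x,y)\,\sigma_{w_s}(x,y)<0$. We sort the $q^2$ votes and list the
entries with at least $q/2$ votes. There are at most $2q$ of them. All work
outside the pass, including the construction of $\mathbb F_q$ by exhaustive
search, takes time $q^2\log^{O(1)}n=O(nb^2)$.

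Let $e\in H$ be as in the statement. For $e'\ne e$, the difference
$h_x(e)-h_x(e')$ is a nonzero polynomial in $x$ of degree less than $d$. So
$h_x$ isolates $e$ in $H$ for all but at most $bd\le q/2$ values of $x$. When
it does, $|G_e|$ exceeds the total absolute weight of the rest of its group.
Each $\sigma_w$ of that group then has the sign of $(-1)^{w\cdot e}G_e$, and
the group votes for $e$.
\end{proof}

Take $G=C$ and compute the weights of the listed entries in a second pass. This
recovers the dominant entries in time $O(n^2\log n+nb^2\log^3n)$ and space
$O(n+b^2\log^3n)$. In particular, products with $O(\sqrt n)$ nonzero entries
take time $O(n^2\log^3n)$. It remains only to replace $n^2\log n$ by $n^2$.

\subsection{Removing the last logarithm}

We shorten the vectors before transforming them. For a map $f:[n]\to[m]$,
define $fu\in\mathbb R^m$ by $(fu)_a=\sum_{i:f(i)=a}u_i$. We use the explicit
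lossless expanders of Capalbo et al.\ in the following weakened form, in which
the $j$th map sends a left vertex to its $j$th neighbor. Families of maps may
contain repetitions.

\begin{fact}[{\cite[Section~7]{crvw}}]
There is a constant $c$ with the following property. For every power of two
$N$, integer $1\le s\le\log N$ and $0<\eta<1/2$, there is a family $\mathcal E$
of at most $2^{c\log^3(s/\eta)}$ maps $[N]\to[N/2^s]$ such that
\[
\sum_{f\in\mathcal E}|f(Z)|\ge(1-\eta)|\mathcal E||Z|
\qquad\text{for all $Z\subseteq[N]$ with }|Z|\le\frac{\eta N}{c\,2^s|\mathcal E|}.
\]
After at most $2^{(2^s/\eta)^c}$ steps of deterministic preprocessing, each
value $f(i)$ can be computed in time polynomial in $\log N$ and $1/\eta$.
\end{fact}

\begin{lemma}\label{lem:fold}
There is a family $\mathcal F$ of $D=(\log n)^{o(1)}$ maps $[n]\to[m]$, with
$m\le n/\log^2n$ a power of two, such that:
\begin{enumerate}
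\item[(a)] For every nonempty $Z\subseteq[n]$ with $|Z|\le n^{2/3}$ we have
$\sum_{f\in\mathcal F}|f(Z)|\ge0.9D|Z|$, and some element is isolated in $Z$ by
at least $0.8D$ of the maps.
\item[(b)] After preprocessing in time $n^{1+o(1)}$ and space $O(n)$, a value
$f(i)$ can be computed in time $O(\log n)$. For any $u$, all $D$ vectors $fu$
can be computed in total time and space $O(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=\lceil2\sqrt{\log\log n}\,\rceil$, $N_s=n/2^{s(s+1)/2}$ and $m=N_r$.
Then $n/\log^3n\le m\le n/\log^2n$. For $s=1,\dots,r$, the Fact with
$\eta_s=1/(20s^2)$ gives a family $\mathcal E_s$ of maps $[N_{s-1}]\to[N_s]$.
Let $\mathcal F$ consist of all compositions $f_r\circ\dots\circ f_1$ with
$f_s\in\mathcal E_s$. The first $s$ families have
$D_s=2^{O(s\log^3(2s))}$ compositions, so $D=D_r=(\log n)^{o(1)}$.

The guarantee for each $\mathcal E_s$ covers sets of size up to
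$n/\log^{O(1)}n\ge n^{2/3}$, and images are no larger than $Z$. So the average
of $|f(Z)|$ over $\mathcal F$ is at least $|Z|\prod_s(1-\eta_s)\ge0.9|Z|$. A
map $f$ isolates at least $2|f(Z)|-|Z|$ elements in $Z$, which is at least
$0.8|Z|$ on average. This proves~(a).

For~(b), tabulate every $\mathcal E_s$ and apply the families one level at a
time. Both the size of the tables and the work for one vector are of order at
most
\[
\sum_sD_sN_{s-1}=n\sum_s2^{O(s\log^3(2s))-s(s-1)/2}=O(n).
\]
The preprocessing in the Fact takes $n^{o(1)}$ steps, because
$2^r/\eta_r=(\log n)^{o(1)}$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $A,B$ be real $n\times n$ matrices and $C=AB$. Suppose that the $b$ entries
of largest absolute weight all satisfy $|C_e|>\|C\|_{E^b1}$. Then a
deterministic algorithm finds these entries and their exact weights in two
passes, time $O(n^2+nb^2\log^3n\log b)$ and space $O(n+b^2\log^3n\log b)$.
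\end{theorem}
\begin{proof}
Let $H$ be any set of at most $b$ entries with
$|C_e|>\sum_{e'\notin H}|C_{e'}|$ for all $e\in H$. We compute the exact
weights on a superset of $H$, and the theorem follows by selecting the $b$
largest in absolute value. For $b\ge\sqrt n$ we have $n\log n\le b^2\log^3n$,
so Lemma~\ref{lem:list} and a second pass suffice. Let $b<\sqrt n$.

\emph{The algorithm.} In the first pass, run Lemma~\ref{lem:list} on
$G^{f,g}=\sum_t(fu_t)(gv_t)$ for all $f,g\in\mathcal F$. Let $Y_f$ be the set
of row indices that occur in the list of some $G^{f,g}$, so $|Y_f|\le2qD$.
Start with $I=\emptyset$, and add indices $i\in[n]\setminus I$ to $I$ one at a
time, as long as there is one with
\begin{equation}\label{eq:add}
f(i)\in Y_f\cup f(I)\quad\text{for at least $D/2$ of the maps }f\in\mathcal F.
\end{equation}
Construct a set $J$ of columns symmetrically. In the second pass, compute $C$
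on $I\times J$.

\emph{$I$ is small.} Each added index increases $\sum_f|Y_f\cup f(I)|$ by at
most $D/2$. While $|I|\le n^{2/3}$, Lemma~\ref{lem:fold}(a) therefore gives
$0.9D|I|\le2qD^2+D|I|/2$, that is, $|I|\le5qD$. Since $5qD+1\le n^{2/3}$, the
size of $I$ never exceeds $5qD$. The same holds for $J$.

\emph{$I$ contains the set $R$ of rows of $H$.} We first show that
$f(i)\in Y_f$ whenever $f$ isolates $i$ in $R$. By Lemma~\ref{lem:fold}(a),
some $g$ isolates some $j$ in $\{j':(i,j')\in H\}$. Then $f\times g$ isolates
$(i,j)$ in $H$. Let $H'$ be the image of $H$. An entry outside $H$ contributes
to only one entry of $G^{f,g}$, so the triangle inequality gives
\[
\bigl|G^{f,g}_{(f(i),g(j))}\bigr|-\sum_{e\notin H'}\bigl|G^{f,g}_e\bigr|
\ \ge\ |C_{(i,j)}|-\sum_{e\notin H}|C_e|\ >\ 0.
\]
Thus $(f(i),g(j))$ is listed, and $f(i)\in Y_f$.

Suppose now that $R\setminus I\ne\emptyset$ at the end. Some $i$ is isolated in
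$R\setminus I$ by at least $0.8D$ maps $f$. For each of them, either
$f(i)\in f(I)$ or $f$ isolates $i$ in all of $R$. So $i$
satisfies~\eqref{eq:add}, a contradiction. By symmetry, $H\subseteq I\times J$.

\emph{Complexity.} We have $D^2m\log m=O(n)$ and $|I||J|=O(D^2b^2\log^2n)$. So
the space, and the time per outer product in either pass, are
$O(n+D^2b^2\log^3n)$. If $b\le n^{1/3}$ this is $O(n)$, and otherwise
$D^2=O(\log b)$. With the sets $Y_f\cup f(I)$ stored as bit arrays, $I$ is
found in space $O(n)$ by at most $5qD+1$ scans of $[n]$, each taking time
$O(nD\log n)$. This is $o(n^2)$ in total, and likewise for $J$.
\end{proof}

The time bound stated in~\cite{kutzkov} is the same with $\log^2b$ in place of
$\log b$. Taking $H$ in the proof to be the set of nonzero entries gives the
following.

\begin{corollary}
If $AB$ has at most $b$ nonzero entries, it can be computed exactly by a
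deterministic two-pass algorithm within the bounds of Theorem~\ref{thm:two}.
\end{corollary}

\subsection{Comparison to previous work}\label{sec:compare}

The algorithm in~\cite{kutzkov} groups the entries modulo consecutive primes
and multiplies polynomials by the FFT. Its analysis counts these
multiplications but not the $\Theta(n)$ steps needed to form the polynomials
for each outer product, prime and bit. As printed, it therefore takes
$\Omega(n^2b\log n)$ steps. In Lemma~\ref{lem:list}, one transform of each
vector serves all groups and all bits, and no estimates on primes are needed.

Like Kutzkov, we take the bit tests from Cormode and Muthukrishnan~\cite{cm}
and the sketching of outer products in the Fourier domain from
Pagh~\cite{pagh}. Andersson and Karppa~\cite{ak} use the Walsh--Hadamard
transform in Pagh's randomized algorithm. The maps $h_x$ underlie a small-bias
construction of Alon et al.~\cite{aghp}. Cheraghchi and Indyk~\cite{ci} read
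the group sums of linear hash functions from Walsh--Hadamard coefficients, as
we do in~\eqref{eq:sums}. The chain of shrinking expanders follows
Spielman~\cite{spielman}, and rule~\eqref{eq:add} follows Viderman's decoder
for expander codes~\cite{viderman}.

Later deterministic algorithms, such as those in~\cite{kunnemann,bennett}, are
faster for large $b$, but they address exactly sparse products without the
present restrictions on space and passes. Bringmann, Fischer and
Nakos~\cite{bfn} allow noise in the product and use randomization.

\end{document}
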